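\documentclass[a4paper,british,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Th}{\operatorname{Th}_\exists}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}

\title{Existential theories of henselian valued fields and the different}
\author{Claude}
\date{Autonomous unpublished manuscript}

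\begin{document}

\begin{abstract}
Dittmann proved, under a consequence (R4) of resolution of singularities, that the existential theory of a henselian valued field of characteristic $p$ over a trivially valued subfield $C$ is determined by that of its residue field, provided the valuation ring is formally smooth over $C$. We remove the formal smoothness hypothesis. The residue field is replaced by the quotient of the valuation ring by any ideal properly contained in $\D^{p/(p-1)}$, where $\D$ is the different over $C$. Formal smoothness is the case $\D=(1)$. The bound is sharp, and nothing is assumed about the value group or the defect. For valuations of rank one, all the new cases hold without (R4). We deduce an effective elimination theorem for fields finitely ramified over $C$, and a criterion for existential closedness of real-valued fields.
\end{abstract}

\maketitle

\section{Introduction}

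Hilbert's tenth problem for a field $K$, with coefficients in a subfield $C$, is the problem of deciding the existential theory of $K$ with parameters from $C$. If $K$ carries a henselian valuation $v$, one tries to reduce this theory to that of a smaller structure, ideally the residue field $Kv$. In residue characteristic zero this is achieved by the method of Ax, Kochen and Ershov. We work in characteristic $p>0$, where Anscombe and Fehm \cite{AF} found such a reduction for $C=\F_p$. The results for general parameters, beginning with \cite{DS}, depend on some form of resolution of singularities. The weakest such form in use is the following hypothesis from \cite{ADF}. A field $k$ is called large if it is existentially closed in $k(\!(s)\!)$.
\begin{enumerate}
\item[(R4)] A large field $k$ is existentially closed in each extension that has a $k$-trivial valuation with residue field $k$.
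\end{enumerate}

All rings below have characteristic $p$. We write $\Th$ for the existential theory with parameters from $C$. Valued fields carry the ring language with a predicate for the valuation ring, and local rings the ring language with a predicate for the maximal ideal. The strongest reduction known so far is due to Dittmann, who extended a theorem of Anscombe, Dittmann and Fehm.

\begin{theorem}[{\cite[Corollary~4.16]{ADF} for (a), \cite[Corollary~3.6]{Dit} for (b)}]\label{thm:known}
Suppose (R4) holds. Consider henselian non-trivially valued fields $(K,v)$ and $(L,w)$ over a trivially valued field $C$, such that
\begin{enumerate}
\item[(a)] both residue fields are separable over $C$, or, more generally,
\item[(b)] both valuation rings are formally smooth over $C$ for the topology given by the maximal ideal.
\end{enumerate}
Then $\Th(K,v)=\Th(L,w)$ if and only if $\Th(Kv)=\Th(Lw)$.
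\end{theorem}

Without (b) the residue field does not suffice \cite[Example~1.4]{Dit}. Condition (b) is restrictive even for power series fields.

\begin{example}\label{ex:basic}
Let $C=\F_p(t)$ and let $k$ be the perfect hull of $\F_p(\tau)$. For $f\in uk[\![u]\!]$, let $K_f$ be the field $k(\!(u)\!)$, with $C$ embedded by $t\mapsto\tau+f$. All $K_f$ have the same value group and the same residue field over $C$. The valuation ring of $K_f$ is formally smooth over $C$ only when $f'(0)\neq0$. We shall see that $\Th(K_f)$ can depend on coefficients of $f$ of arbitrarily high degree.
\end{example}

We determine how much of the valuation ring has to be retained in general. If $K/C$ is separable, let the \emph{different} $\D_v$ be the annihilator of the torsion submodule of $\Omega_{\cO_v/C}$. If $K/C$ is inseparable, put $\D_v=0$. Define the ideal
\[ \fc_v=\D_v^{p/(p-1)}:=\{x\in\cO_v : x^{p-1}\in\D_v^p\}. \]
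In Example~\ref{ex:basic}, $\D_v$ is generated by $f'$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(K,v)$ and $(L,w)$ be henselian non-trivially valued fields over a trivially valued field $C$, and let $\fa\subsetneq\fc_v$ be an ideal of $\cO_v$. Suppose either that (R4) holds, or that $v$ has rank one and $\fa\neq\m_v$. The following are equivalent:
\begin{enumerate}
\item $\Th(K,v)\subseteq\Th(L,w)$.
\item There is a local $C$-embedding of $\cO_v/\fa$ into a quotient of the valuation ring of an elementary extension of $(L,w)$.
\end{enumerate}
In particular, (1) holds if $\Th(\cO_v/\fa)\subseteq\Th(\cO_w/\mathfrak b)$ for some proper ideal $\mathfrak b$ of $\cO_w$.
\end{theorem}

The ring $\cO_v$ is formally smooth over $C$ exactly when $\fc_v=\cO_v$, that is, exactly when $\fa=\m_v$ is permitted (Lemma~\ref{lem:fs}). That case is due to Dittmann and gives Theorem~\ref{thm:known}. The other cases allow arbitrary ramification over $C$, including infinite wild ramification and defect.

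The theorem is sharp in two respects. First, it fails for $\fa=\fc_v$, even if $\D_v$ is a proper non-zero ideal (Proposition~\ref{prop:sharp}). Secondly, it is vacuous only if $\D_v=0$. For $[C:C^p]<\infty$, this happens precisely when the completion of $K$ is inseparable over $C$ (Proposition~\ref{prop:nonzero}), and then no quotient of $\cO_v$ by a non-zero ideal determines the existential theory (Remark~\ref{rem:zero}).

We have not been able to remove (R4) in general. Doing so would amount to proving it, since Theorem~\ref{thm:known} implies (R4) by \cite[Remark~4.17]{ADF}. Knaf and Kuhlmann \cite{KK} recently proved (R4) for function fields up to a finite purely inseparable extension of constants, but as far as we know the hypothesis itself is open.

We give two applications. In the first, the relevant quotient is Artinian.

\begin{theorem}[Corollary~\ref{cor:ake}, Theorem~\ref{thm:elim}]
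Suppose (R4) holds. Let $\mu\geq1$ and $N=\lceil p\mu/(p-1)\rceil+1$. Two henselian valued fields over $C$, each with a uniformiser and with different $\m^\mu$, have the same existential theory if and only if their rings $\cO/\m^N$ do. If $C$ is computable and has a computably enumerable $p$-basis, the reduction to $\cO/\m^N$ is computable.
\end{theorem}

In the second, the parameter field is non-trivially valued.

\begin{theorem}[a case of Theorem~\ref{thm:ec}]\label{thm:intro-ec}
Let $C\subseteq K$ be valued fields of rank one, with $C$ complete and $[C:C^p]<\infty$, and let $0\neq\varpi\in\m_C$. Then $C$ is existentially closed in $K$ as a valued field if and only if $\cO_C/\varpi^2$ is existentially closed in $\cO_K/\varpi^2$. This does not require (R4).
\end{theorem}

Reductions to a single quotient of the valuation ring are known for finitely ramified fields of mixed characteristic \cite{ADJ}, where Lee and Lee \cite{LL} found the optimal length. Jahnke and Kartas \cite{JK} proved a principle like Theorem~\ref{thm:intro-ec} for a class containing the perfectoid fields; see also \cite{JKV}. Our algebraic problem is to lift a homomorphism that is given modulo an ideal. For finite extensions of local fields this is the subject of Fontaine's property $(P_m)$ \cite{Fon}. For the fields of Example~\ref{ex:basic} it is the finite determinacy of power series, which Nguyen \cite{Ngu} computed over algebraically closed fields.

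The difficulty in general is that $\cO_v$ is not known to be a limit of smooth $\F_p$-algebras, to which one could apply Newton's method as in \cite{Elk}. We use instead a theorem of Gabber and Ramero on the cotangent complex. It lets us deform a homomorphism from $\cO_v$ over a power series ring, and we apply Hensel's lemma to the deformation parameters. The passage from there to existential theories follows the coarsening strategy of \cite{ADF,Dit}.

\section{Properties of the different}\label{sec:different}

In this section $V$ is a valuation ring with maximal ideal $\m_V$, fraction field $K$ and valuation $v$. We write $\Omega_V=\Omega_{V/\F_p}$. We often use that finitely generated torsion-free $V$-modules are free, and that a set $T\subseteq K$ is $p$-independent if and only if the $dt$ are linearly independent in $\Omega_K$. Our main tool is the following.

\begin{theorem}[{\cite[Theorem~6.5.8~(ii), Corollary~6.5.21]{GR}}]\label{thm:GR}
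The cotangent complex $L_{V/\F_p}$ is concentrated in degree zero, and $\Omega_V$ is torsion-free.
\end{theorem}

It is convenient to define the different for an arbitrary set of parameters.

\begin{definition}
For $T\subseteq V$, let $\D(V,T)$ be the ideal of those $\delta\in V$ such that
\begin{equation}\label{eq:different}
\sum_{t\in T}a_t\,dt\in\rho\,\Omega_V\quad\Longrightarrow\quad\delta a_t\in\rho V\ \text{ for all }t\in T,
\end{equation}
for every $\rho\in V$ and all $a_t\in V$, almost all zero.
\end{definition}

Clearly $\D(V,T)\subseteq\D(V,T_0)$ for $T_0\subseteq T$. Taking $\rho=0$ shows that $\D(V,T)=0$ unless $T$ is $p$-independent in $K$. Suppose that $T$ is $p$-independent, and let $P\subseteq\Omega_V$ be the preimage of the torsion submodule of $\Omega_V/\bigoplus_tV\,dt$. As $\Omega_V$ is torsion-free, \eqref{eq:different} says precisely that
\begin{equation}\label{eq:P}
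\delta P\subseteq\bigoplus_{t\in T}V\,dt .
\end{equation}
If $T$ is a $p$-basis of a subfield $C\subseteq V$, then $\Omega_V/\sum_tV\,dt=\Omega_{V/C}$. So in this case $\D(V,T)$ is the different $\D_v$ of the introduction.

\begin{lemma}\label{lem:fs}
The ring $V$ is formally smooth over a subfield $C$ if and only if $\D_v=V$.
\end{lemma}
\begin{proof}
Let $T$ be a $p$-basis of $C$. By \cite[Lemma~2.6]{Dit}, formal smoothness means that the $dt$ are linearly independent in $\Omega_V/\m_V\Omega_V$. A non-trivial relation there gives $\sum a_t\,dt\in\rho\Omega_V$ with $\rho\in\m_V$ and some $a_t$ a unit, so $1\notin\D_v$. Conversely, suppose that \eqref{eq:different} fails for $\delta=1$. Since $\Omega_V$ is torsion-free, we may divide the offending relation by a coefficient $a_t$ of least value. This gives a non-trivial relation modulo $\m_V$.
\end{proof}

\begin{lemma}\label{lem:fo}
The ideal $\D(V,T)$ is defined by a set of first-order formulas with parameters from $T$, uniformly in $V$. This set can be computably enumerated from an enumeration of $T$.
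\end{lemma}
\begin{proof}
Differentials commute with filtered colimits. So each relation $\sum_ia_i\,dt_i\in\rho\Omega_V$ is the image of such a relation in a ring $\F_p[Z]/(f_1,\dots,f_r)$, where the finite tuple $Z$ includes variables for the $t_i$, the $a_i$ and $\rho$. Relations in these rings are witnessed by polynomial identities, so they can be enumerated. For each of them and each choice of distinct $t_i\in T$, take the formula stating that $\rho$ divides all $\delta a_i$ at every zero of the $f_j$ with the given $t_i$.
\end{proof}

For $0\neq y\in\m_V$, the ideal $\bigcap_ny^nV$ is prime and does not contain $y$.

\begin{lemma}\label{lem:separable}
Let $0\neq y\in\m_V$ and $\fp=\bigcap_ny^nV$. If $\D(V,T)\not\subseteq\fp$, then $T$ is $p$-independent in $\Frac(V/\fp)$.
\end{lemma}
\begin{proof}
Otherwise some $\sum a_t\,dt$, with not all $a_t$ in $\fp$, lies in the kernel of $\Omega_V\to\Omega_{V/\fp}$. This kernel is generated by $\fp\Omega_V$ and the $dx$ with $x\in\fp$. It is contained in $y^{pn}\Omega_V$ for every $n$, because $d(y^{pn}x')=y^{pn}dx'$. Hence $\D(V,T)a_t\subseteq\fp$ for all $t$, which is impossible since $\fp$ is prime.
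\end{proof}

We next determine when the different is non-zero. We write $\widehat K$ for the completion of $K$ in the valuation topology, and $\widehat V$ for its valuation ring.

\begin{proposition}\label{prop:nonzero}
Let $v$ be non-trivial and let $T\subseteq V$ be finite. Then $\D(V,T)\neq0$ if and only if $T$ is $p$-independent in $\widehat K$.
\end{proposition}
\begin{proof}
Suppose that $\sum a_t\,dt=0$ in $\Omega_{\widehat V}$, with $a_t\in\widehat V$ not all zero. For $0\neq\rho\in V$ we have $V/\rho^p=\widehat V/\rho^p$, and therefore $\Omega_V/\rho^p=\Omega_{V/\rho^p}=\Omega_{\widehat V}/\rho^p$. So any $\delta\in\D(V,T)$ satisfies $\delta a_t\in\rho^p\widehat V$ for all such $\rho$, and $\delta=0$.

Conversely, let $T$ be $p$-independent in $\widehat K$. Fix an algebraically closed, spherically complete valued extension $M$ of $K$. Call a derivation $\partial\colon E\to M$ on a subfield of $M$ \emph{contractive} if $v(\partial a)\geq v(a)$ for all $a\in E$. It suffices to find $0\neq\delta\in V$ and contractive derivations $\partial_t\colon K\to M$ with $\partial_tt=\delta$ and $\partial_ts=0$ for $s\in T\setminus\{t\}$. Applying these to a relation gives \eqref{eq:different}.

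The monomials in $T$ with exponents less than $p$ form a basis of $\widehat K^p(T)$ over the complete field $\widehat K^p$. The coordinate functions are continuous \cite[VI, \S5, no.~2]{Bou}. By scaling, there is $0\neq\delta\in V$ such that all coordinates of any $a$ have value at least $v(a)-v(\delta)$. Thus $\delta\,\partial/\partial t$ is contractive on $K^p(T)$. By Zorn's lemma, it remains to extend a contractive derivation $\partial$ which kills $K^p$ from a field $E$, with $K^p\subseteq E\subseteq K$, to $E(x)$ for $x\in K\setminus E$.

Let $E'\subseteq M$ be the absolute ramification field of $E$. We claim that the unique extension of $\partial$ to $E'$ is contractive. The strict henselisation of $\cO_E$ is ind-\'etale, so $\partial$ maps it into $\cO_M$. Its value group is $vE$, so $\partial$ is contractive on its fraction field. From there, $E'$ is reached by repeatedly adjoining an $\ell$-th root $b$ of an element whose value is not divisible by the prime $\ell\neq p$. Each such step preserves contractivity, because $\partial b/b=\partial(b^\ell)/(\ell b^\ell)$ and the values of $1,b,\dots,b^{\ell-1}$ lie in distinct cosets of the previous value group. This proves the claim.

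The balls $\{\xi\in M:v(\xi-\partial c)\geq v(x-c)\}$, for $c\in E'$, therefore meet pairwise, and so they have a common point $\xi$. Since $x\notin E'$ and $\partial(x^p)=0$, we may extend $\partial$ to $E'(x)$ by $\partial x=\xi$. All finite extensions of $E'$ have $p$-power degree, so polynomials of degree less than $p$ split over $E'$. Hence every element of $E'(x)$ is a product of an element of $E'$ and of elements $x-c$. By the Leibniz rule, $\partial$ is contractive on $E'(x)$.
\end{proof}

We turn to the lifting of homomorphisms.

\begin{lemma}\label{lem:square-zero}
Let $B$ be an $\F_p$-algebra, $I$ an ideal with $I^2=0$, and $\varphi\colon V\to B/I$ a homomorphism. The restriction of $\varphi$ to any finitely generated subring $A\subseteq V$ lifts to $B$.
\end{lemma}
\begin{proof}
The obstruction to lifting $\varphi$ is a morphism $L_{V/\F_p}\to I[1]$ in the derived category of $V$. The obstruction for $\varphi|_A$ is its composite with $L_{A/\F_p}\otimes^{\mathbf L}_AV\to L_{V/\F_p}$ \cite[III.2.2]{Ill}. By Theorem~\ref{thm:GR}, the latter morphism factors through the image $N$ of $\Omega_A\otimes_AV$ in $\Omega_V$, and $N$ is free. Since $\operatorname{Ext}^1_V(N,I)=0$, the composite vanishes.
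\end{proof}

The next proposition is the algebraic core of the paper. It takes the place of the embedding lemma for discrete valuation rings in \cite[Lemma~2.25]{Dit}.

\begin{proposition}\label{prop:lift}
Let $T\subseteq V$, $\delta\in\D(V,T)$ and $y\in\m_V$ with $y^{p-1}\in\delta V$. Let $W$ be a henselian $|V|^+$-saturated valuation ring, and let $\varphi\colon V\to W/J$ be a local homomorphism with $\varphi(\delta y)\neq0$. Choose lifts $z\in W$ of $\varphi(y)$ and $t'\in W$ of $\varphi(t)$ for $t\in T$, and put $S=W/\bigcap_nz^nW$. Then there is a homomorphism $\psi\colon V\to S$ with
\[ \psi(t)=t'\ \text{ for all }t\in T,\qquad \psi\equiv\varphi\pmod{z\m_S}. \]
\end{proposition}
\begin{proof}
Let $\Delta\in W$ lift $\varphi(\delta)$. Since $\Delta z\notin J$, we have $J\subseteq\Delta z\m_W$, so the congruence in the statement makes sense. We may enlarge $J$ and assume $J=\Delta z\m_W$. As $\delta y$ divides $y^p$, we get $z^p\in\Delta zW+J=\Delta zW$. Also $0\neq z\in\m_W$, so $z^{p+1}W\subseteq J\subseteq zW$. The ring $S$ is a henselian valuation ring in which $\Delta z\neq0$.

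We use saturation in the following form: a system of at most $|V|$ polynomial congruences modulo definable ideals of $W$ is solvable if all its finite subsystems are. An equation in $S$ amounts to countably many such congruences. In particular $S=\varprojlim W/z^nW$.

\emph{Step 1: a lift ignoring $T$.} By Lemma~\ref{lem:square-zero} and saturation, every homomorphism $V\to W/z^nJ$ lifts to $W/z^{n+1}J$. In the limit we obtain $\psi_0\colon V\to S$ lifting $\varphi$. Changing $z$ and $\Delta$ by units, we may assume that $z=\psi_0(y)$ and $\Delta=\psi_0(\delta)$. We have
\begin{equation}\label{eq:error}
\psi_0(t)-t'\in\Delta z\m_S\qquad(t\in T).
\end{equation}
Fix distinct $t_1,\dots,t_m\in T$ and $n>p$. By saturation, it suffices to find a homomorphism $V\to S/z^nS$ which sends each $t_j$ to $t_j'$ and is congruent to $\psi_0$ modulo $z\m_S$.

\emph{Step 2: a deformation of $\psi_0$.} Put $B_k=S[X_1,\dots,X_m]/(X)^k$, where $(X)$ is the ideal generated by the variables. The derivation $\theta=\sum_jX_j\,\partial/\partial X_j$ acts on each $B_k$. We construct compatible homomorphisms $E\colon V\to B_k$, starting from $\psi_0$ for $k=1$, such that
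\begin{equation}\label{eq:ode}
\theta E(t_j)\equiv X_jE(\delta)\pmod{(X)^p}\qquad(1\leq j\leq m).
\end{equation}
Given $E$ with values in $B_k$, lift it to $B_{k+1}$ by Lemma~\ref{lem:square-zero} and saturation. If $k\geq p$ there is nothing more to do, so let $k<p$. By induction, the elements $e_j=\theta E(t_j)-X_jE(\delta)$ lie in the ideal $I=(X)^k$ of $B_{k+1}$.

Regard $B_{k+1}$ as a $V$-module through $E$. The derivation $\theta\circ E$ corresponds to a linear map $\Theta\colon\Omega_V\to B_{k+1}$. Let $P$ be the module in \eqref{eq:P} for the set $\{t_1,\dots,t_m\}$. Define linear forms $\ell_j\colon P\to V$ by $\delta\omega=\sum_j\ell_j(\omega)\,dt_j$, and consider the linear map
\[ \Lambda\colon P\to B_{k+1},\qquad \Lambda(\omega)=\Theta(\omega)-\sum_jX_jE(\ell_j(\omega)). \]
We have $\Lambda(dt_j)=e_j\in I$, so $E(\delta)\Lambda(\omega)=\Lambda(\delta\omega)\in I$ for all $\omega\in P$. The constant term $\Delta$ of $E(\delta)$ is non-zero in the domain $S$, so $E(\delta)$ is not a zero divisor in $B_k$. Hence $\Lambda(P)\subseteq I$.

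For a finitely generated submodule $N\subseteq\Omega_V$, the quotient $N/(N\cap P)$ is torsion-free and hence free. So $\Lambda|_{N\cap P}$ extends to a linear map $N\to I$. By saturation, there is a derivation $D\colon V\to I$ with $D(t_j)=e_j$ for all $j$. Replace $E$ by $E-k^{-1}D$, which is again a homomorphism. It satisfies \eqref{eq:ode}, because $\theta$ acts on $I$ as multiplication by $k$ and $X_jI=0$.

\emph{Step 3: specialisation.} Take $E\colon V\to B_n$ as in Step~2. For $a\in V$, represent $E(a)$ by a polynomial of degree less than $n$ and substitute $X_j=zY_j$, to obtain $G_a\in S[Y]$. The map $a\mapsto G_a$ is a homomorphism modulo $(Y)^n$, and the coefficients of $G_a$ in degree $k$ are divisible by $z^k$. So if $a$ divides $y$, all coefficients of $G_a$ are divisible by $\psi_0(a)$. Now $\delta$ divides $y^{p-1}$ in a valuation ring, so it is a product of divisors of $y$. Hence $G_\delta\in\Delta S[Y]$.

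For $1\leq k<p$, \eqref{eq:ode} shows that the part of $G_{t_j}$ of degree $k$ is $k^{-1}zY_j$ times the part of $G_\delta$ of degree $k-1$. It is therefore divisible by $\Delta z$, and for $k=1$ it equals $\Delta zY_j$. The parts of degree at least $p$ are divisible by $z^p$, and so by $\Delta z$. Together with \eqref{eq:error}, this shows that the polynomials
\[ Q_j=(G_{t_j}-t_j')/(\Delta z) \]
lie in $S[Y]$, that $Q_j(0)\in\m_S$, and that their Jacobian matrix at $0$ is the identity. By Hensel's lemma they have a common zero $\xi$ with coordinates in $\m_S$. Then $a\mapsto G_a(\xi)$ is the required homomorphism $V\to S/z^nS$.
\end{proof}

\begin{remark}
Prescribing only the linear terms of the $E(t_j)$ would prove the proposition for $y\in\delta V$. This gives the exponent $2$ familiar from Newton's method. The differential equation \eqref{eq:ode} improves it to $p/(p-1)$.
\end{remark}

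\section{Existential theories of valuation rings with non-zero different}\label{sec:main}

We use throughout that $\Th(A)\subseteq\Th(B)$ holds if and only if $A$ embeds over $C$ into an ultrapower of $B$. For a coarsening $v^0$ of a valuation $v$, we write $\bar v$ for the valuation induced by $v$ on $Kv^0$.

Hypothesis (R4) enters through the next lemma, which is proved in \cite[Lemma~3.4]{Dit} for discrete $\bar v$. The valuation $v$ need not be trivial on $C$ here.

\begin{lemma}\label{lem:coarsen}
Let $(K,v)$ be henselian, and let $v^0\neq v$ be a coarsening which is trivial on a subfield $C$, with $Kv^0/C$ separable. If $v^0$ is trivial or (R4) holds, then $\Th(K,v)\subseteq\Th(Kv^0,\bar v)$.
\end{lemma}
\begin{proof}
We may assume that $v^0$ is non-trivial. By \cite[Lemma~3.3]{Dit}, the residue map of $v^0$ acquires a section over $C$ in some elementary extension of $(K,v^0,v)$. Passing to this extension changes neither theory, so we may regard $k=Kv^0$ as a subfield of $K$ containing $C$.

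Let $(M,v_s)$ be the henselisation of $k(s)$ for the $s$-adic valuation, and let $v'$ be the composite of $v_s$ with $\bar v$. By Theorem~\ref{thm:known}~(a) with parameter field $k$, there is a $k$-embedding of $(K,v^0)$ into an ultrapower of $(M,v_s)$. Since $\cO_{v^0}=k+\m_{v^0}$ and $\cO_v=\cO_{\bar v}+\m_{v^0}$, it is also an embedding of $(K,v)$ into the corresponding ultrapower of $(M,v')$.

It remains to embed $(M,v')$ over $k$ into an elementary extension $(k^*,\bar v^*)$ of $(k,\bar v)$. As $\bar v$ is non-trivial, we can choose $k^*$ to contain an element $s^*\neq0$ whose value exceeds all of $\bar vk$. Let $v^1$ be the finest coarsening of $\bar v^*$ which is trivial on $k$. It is henselian and $v^1(s^*)>0$, so $s\mapsto s^*$ extends to a $k$-embedding $(M,v_s)\to(k^*,v^1)$. As before, this embedding also respects $v'$ and $\bar v^*$.
\end{proof}

We now prove the transfer statement in a form that also covers non-trivially valued parameter fields. If $C$ is trivially valued, one has $R=C$ and may take $\epsilon=1$, and the conditions involving $R$ and $\epsilon$ hold automatically.

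\begin{proposition}\label{prop:transfer}
Let $(K,v)$ and $(L,w)$ be henselian extensions of a valued field $C$ with valuation ring $R$. Let $T\subseteq R$ be a $p$-basis of $C$, and let $\epsilon\in R$ satisfy $\epsilon\Omega_R\subseteq\sum_{t\in T}R\,dt$. Let $\delta\in\D(\cO_v,T)$ and $y\in\m_v$, put $\fp=\bigcap_ny^n\cO_v$, and suppose that
\[ y^{p-1}\in\delta\cO_v,\qquad y\in\epsilon^2\cO_v,\qquad \fp\cap R=0. \]
Suppose that there is a local $R$-homomorphism $\varphi\colon\cO_v\to\cO_w/J$ with $\varphi(\delta y)\neq0$. If $\fp=0$ or (R4) holds, then $\Th(K,v)\subseteq\Th(L,w)$.
\end{proposition}
\begin{proof}
We may replace $(L,w)$ by a $|K|^+$-saturated elementary extension, and $J$ by the ideal it generates there. Let $z$ and $S$ be as in Proposition~\ref{prop:lift}, and let $\iota\colon R\to S$ be the natural map. That proposition gives $\psi\colon\cO_v\to S$ which agrees with $\iota$ on $T$ and with $\varphi$ modulo $z\m_S$. In particular $\psi$ is local and $\psi(y)S=zS$. It follows that $\ker\psi=\fp$: we have $\bigcap_nz^nS=0$, while every element outside $\fp$ divides a power of $y$.

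We claim that $\psi|_R=\iota$. The element $\psi(\epsilon)^2$ divides $z$, and $\epsilon':=\iota(\epsilon)$ is congruent to $\psi(\epsilon)$ modulo $z\m_S$. So $\epsilon'^2$ also divides $z$. Suppose that $\psi\equiv\iota$ on $R$ modulo some $c\in zS$, as is true for $c=z$. Then $\psi-\iota$ induces a derivation $R\to cS/c^2S$. It vanishes on $T$ and is therefore killed by $\epsilon$. Thus $\psi\equiv\iota$ on $R$ modulo $c^2/\epsilon'$. By induction the congruence holds modulo $\epsilon'(z/\epsilon')^{2^n}$ for every $n$. Since $(z/\epsilon')^2\in zS$, the claim follows.

Let $v^0$ and $w^0$ be the coarsenings of $v$ and $w$ with residue fields $\Frac(\cO_v/\fp)$ and $\Frac(S)$. Both are trivial on $C$, because $\ker\iota=\fp\cap R=0$. The map $\psi$ induces a $C$-embedding $(Kv^0,\bar v)\to(Lw^0,\bar w)$. By Lemma~\ref{lem:separable}, $Kv^0/C$ is separable.

Let $F/C$ be a finitely generated subextension of $Kv^0/C$, viewed inside $Lw^0$. Lifting a separating transcendence basis and applying Hensel's lemma gives a $C$-embedding $F\to\cO_{w^0}$ which splits the residue map of $w^0$. This is an embedding of $(F,\bar v)$ into $(L,w)$. Hence $\Th(Kv^0,\bar v)\subseteq\Th(L,w)$, and Lemma~\ref{lem:coarsen} finishes the proof.
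\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, embed $(K,v)$ over $C$ into an ultrapower $(L^*,w^*)$. Then $\cO_v/\fa$ embeds into $\cO_{w^*}/\fa\cO_{w^*}$, which gives (2). The hypothesis of the last sentence of the theorem also implies (2), by taking an ultrapower.

Now assume (2). We may replace $L$ by the elementary extension in question, and so obtain a local $C$-homomorphism $\varphi\colon\cO_v\to\cO_w/J$ with kernel $\fa$.

If $\fa=\m_v$, then (R4) holds by assumption, $\cO_v$ is formally smooth over $C$ by Lemma~\ref{lem:fs}, and $Kv$ embeds into $Lw$ over $C$. Under these three hypotheses, (1) is proved in \cite[Proposition~3.5 and Remark~3.10]{Dit}.

If $\fa\neq\m_v$, choose $x\in(\fc_v\cap\m_v)\setminus\fa$. Choose $\delta\in\D_v$ with $x^{p-1}\in\delta^p\cO_v$, and put $y=x/\delta$. Then $y^{p-1}\in\delta\cO_v$ and $\varphi(\delta y)\neq0$. Moreover $y\in\m_v$, since $x$ divides $y^p$. If $v$ has rank one, then $\bigcap_ny^n\cO_v=0$. So Proposition~\ref{prop:transfer} applies in either case of the theorem and gives (1).
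\end{proof}

We now show that the strict inclusion $\fa\subsetneq\fc_v$ is needed. We use the notation of Example~\ref{ex:basic}. There $\Omega_{k[\![u]\!]}$ is free on $du$, so $\D_v=(f')$. If $f'$ has order $\mu$, then $p\nmid\mu+1$ and $\fc_v=(u^{\lceil p\mu/(p-1)\rceil})$.

\begin{proposition}\label{prop:sharp}
Let $\mu\geq1$ with $p\nmid\mu+1$. There are a field $(K,v)=K_f$ with $\D_v=\m_v^\mu$ and a complete discretely valued field $(L,w)$ over $C=\F_p(t)$, such that $\cO_v/\fc_v$ has a local $C$-embedding into a quotient of $\cO_w$ but $\Th(K,v)\not\subseteq\Th(L,w)$. If $\mu<p-1$ or $(p-1)\mid\mu$, one can take $L=K_g$, where $g\equiv f$ modulo $\fc_v$ and $g'$ has order $\mu$.
\end{proposition}
\begin{proof}
We shall choose $f\in\F_p[u]$. For every power $q$ of $p$, the field $K_f$ then satisfies the existential sentence
\[ \sigma_q\colon\quad \exists s\in\cO\ \exists x\in\m\ \big(t=s^q+f(x)\big). \]

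First let $\mu<p-1$, so that $\fc_v=(u^{\mu+1})$. Take $f=u^{\mu+1}$ and $L=K_g$ with $g=\tau u^{\mu+1}$. Witnesses for $\sigma_p$ in $L$ would satisfy $s^p\equiv\tau$, and hence $x^{\mu+1}\equiv\tau u^{\mu+1}$, modulo $u^p$. This is impossible, as $\tau$ is not a $(\mu+1)$-th power in $k$.

Otherwise $\mu\geq p$. Put $r=\mu/(p-1)>1$ and let $e$ be its denominator. Take
\[ f=u^p-\frac{u^{\mu+1}}{\mu+1},\qquad L=k(\!(u^{1/e})\!), \]
with $w(u)=1$ and with $C$ embedded in $L$ by $t\mapsto\tau+f(u)+u^{pr}$. The inclusion $k[\![u]\!]\subseteq\cO_w$ induces a $C$-embedding $\cO_v/\fc_v\to\cO_w/(u^{pr})$. Suppose that $s$ and $x$ witness $\sigma_q$ in $L$, where $q>epr$. Then $w(s^q-\tau)>pr$, and so
\begin{equation}\label{eq:witness}
w\big(f(x)-f(u)-u^{pr}\big)>pr .
\end{equation}
Write $x=u+h$. Then $f(x)-f(u)=h^p-H$, where $H=((u+h)^{\mu+1}-u^{\mu+1})/(\mu+1)$ has value at least $w(h)+\mu\min(1,w(h))$. If $w(h)<r$, this exceeds $pw(h)$, so $f(x)-f(u)$ has value $pw(h)<pr$, contradicting \eqref{eq:witness}. Hence $h=\xi u^r$ with $\xi\in\cO_w$. Since $r>1$, we have $w(H-\xi u^{pr})>pr$. By \eqref{eq:witness}, the residue of $\xi$ is a root of $X^p-X-1$. This polynomial has no root in $k$.
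\end{proof}

\begin{remark}\label{rem:zero}
Let $(K,v)$ be henselian and non-trivially valued over a trivially valued field $C$ with finite $p$-basis $t_1,\dots,t_m$, and suppose that $\D_v=0$. Then there is a henselian $(L,w)$ over $C$ with a different existential theory, such that every quotient of $\cO_v$ by a non-zero ideal is $C$-isomorphic to a quotient of $\cO_w$.

Indeed, $p$-dependence of the $t_i$ is expressed by an existential sentence. If it fails in $K$, take $L=\widehat K$, where it holds by Proposition~\ref{prop:nonzero}. If it holds in $K$, take $L=K(\!(s_1)\!)\cdots(\!(s_m)\!)$ with the composite valuation, and embed $C$ by the Taylor homomorphism $C\to C[\![s_1,\dots,s_m]\!]$ sending $t_i$ to $t_i+s_i$. The derivations $\partial/\partial s_i$ show that the sentence fails in $L$.
\end{remark}

\section{Applications to finitely ramified and real-valued fields}\label{sec:applications}

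Let $C$ be trivially valued. Fix $\mu\geq1$ and put $N=\lceil p\mu/(p-1)\rceil+1$. Let $\mathcal H_\mu$ be the class of henselian valued fields $(K,v)$ over $C$ which have a uniformiser and satisfy $\m_v^\mu\subseteq\D_v$. Their rank is arbitrary. By Lemma~\ref{lem:fo}, this class is elementary. Its members satisfy $\m_v^N\subsetneq\fc_v$. The maximal ideal of $\cO_v/\m_v^N$ is defined by $x^N=0$, so we may treat this quotient as a pure ring.

\begin{corollary}\label{cor:ake}
Let $(K,v),(L,w)\in\mathcal H_\mu$ with $\D_v=\m_v^\mu$ and $\D_w=\m_w^\mu$. Suppose that (R4) holds or that both valuations have rank one. Then
\[ \Th(K,v)=\Th(L,w)\quad\Longleftrightarrow\quad\Th(\cO_v/\m_v^N)=\Th(\cO_w/\m_w^N). \]
\end{corollary}
\begin{proof}
The implication from right to left is Theorem~\ref{thm:main}. For the other one, embed $(K,v)$ over $C$ into an ultrapower $(L^*,w^*)$. Let $\pi$ and $\pi'$ be uniformisers of $K$ and $L$, and let $T$ be a $p$-basis of $C$. Since $\pi^{\mu-1}\notin\D_v$, there is a relation $\sum a_t\,dt\in\rho\Omega_{\cO_v}$ in which $\rho\in\pi^\mu a_t\cO_v$ for some $a_t\neq0$. As $L^*$ lies in $\mathcal H_\mu$, the same relation gives $\pi'^\mu a_t\in\rho\cO_{w^*}$. Hence $\pi$ divides $\pi'$, and is a uniformiser of $L^*$. So $\cO_v/\m_v^N$ embeds into $\cO_{w^*}/\m_{w^*}^N$, and we conclude by symmetry.
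\end{proof}

By Proposition~\ref{prop:sharp}, the number $N$ cannot be lowered if $p\nmid\mu+1$ and either $\mu<p-1$ or $(p-1)\mid\mu$. The next result extends \cite[Theorem~3.7]{Dit}, and is deduced from Theorem~\ref{thm:main} by the same formal argument.

\begin{theorem}\label{thm:elim}
Suppose (R4) holds. For every existential sentence $\sigma$ about valued fields over $C$ there is an existential sentence $\sigma^*$ about $C$-algebras such that, for all $(K,v)\in\mathcal H_\mu$,
\[ (K,v)\models\sigma\quad\Longleftrightarrow\quad\cO_v/\m_v^N\models\sigma^*. \]
If $C$ is computable and has a computably enumerable $p$-basis, then $\sigma^*$ can be computed from $\sigma$. In that case $\Th(K,v)$ is decidable whenever $\Th(\cO_v/\m_v^N)$ is.
\end{theorem}
\begin{proof}
Take two members of $\mathcal H_\mu$, of which the first satisfies $\sigma$ and the second does not. By Theorem~\ref{thm:main}, some existential sentence holds in the ring $\cO/\m^N$ of the first and fails in that of the second. These rings are uniformly interpretable, and existential sentences are closed under conjunction and disjunction. So the Separation Lemma \cite[Lemma~3.1.1]{TZ} provides $\sigma^*$. Under the computability hypothesis, Lemma~\ref{lem:fo} gives a computably enumerable axiomatisation of $\mathcal H_\mu$. We then find $\sigma^*$ by searching for a proof of the equivalence.
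\end{proof}

Finally, we let the parameter field be non-trivially valued. For a discrete parameter field, compare \cite[Theorem~4.12]{ADF}; for a perfectoid one, compare \cite{JK}. The theorem below also covers imperfect fields with dense value group and non-trivial defect.

\begin{theorem}\label{thm:ec}
Let $(C,v)$ be a henselian valued field of rank one with valuation ring $R$, such that $[C:C^p]<\infty$ and $\widehat C/C$ is separable. Let $0\neq\varpi\in\m_R$, and let $(K,v)$ be any valued extension of $C$. Suppose that $vC$ is cofinal in $vK$ or that (R4) holds. Then $(C,v)$ is existentially closed in $(K,v)$ if and only if the local ring $R/\varpi^2$ is existentially closed in $\cO_K/\varpi^2$.
\end{theorem}
\begin{proof}
A $C$-embedding of $K$ into an ultrapower $C^*$ induces an embedding of $\cO_K/\varpi^2$ into $R^*/\varpi^2$. This proves one direction.

For the other, we have a local $R$-homomorphism $\varphi\colon\cO_K\to R^*/\varpi^2$ for some ultrapower $R^*$. The target is a henselian local ring, so $\varphi$ extends to the henselisation of $\cO_K$. We may therefore assume that $K$ is henselian. Put $\epsilon=1$ if $vC$ is discrete. Otherwise choose $\epsilon\in R$ with $0<2v(\epsilon)\leq v(\varpi)$. In both cases $\varpi\in\epsilon^2R\cap\epsilon\m_R$.

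Let $[C:C^p]=p^m$. By Proposition~\ref{prop:nonzero} and \eqref{eq:P}, $\Omega_R$ lies in a finitely generated $R$-submodule of $\Omega_C$. Fix an identification of $\bigwedge^m\Omega_C$ with $C$. The values of the forms $dt_1\wedge\dots\wedge dt_m$, for $t_i\in R$, are then bounded below. Choose $T=\{t_1,\dots,t_m\}$ so that this value exceeds the infimum by at most $v(\epsilon)$. Then $T$ is a $p$-basis of $C$. By Cramer's rule, the derivations $\partial_i=\epsilon\,\partial/\partial t_i$ map $R$ into $R$. In particular $\epsilon\Omega_R\subseteq\sum_iR\,dt_i$.

We claim that $\epsilon\in\D(\cO_K,T)$. If not, dividing a relation by a coefficient of least value gives
\[ \sum_ja_j\,dt_j\in\epsilon\,\m_K\Omega_{\cO_K} \]
with $a_j\in\cO_K$ and some $a_i=1$. The ultrapower of $\partial_i$ induces a derivation $R^*/\varpi^2\to R^*/\varpi$. Compose it with $\varphi$ and apply the result to this relation. We get $\epsilon\in\epsilon\m_{R^*}+\varpi R^*=\epsilon\m_{R^*}$, a contradiction.

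Now apply Proposition~\ref{prop:transfer} with $L=C^*$, $\delta=\epsilon$ and $y=\varpi$. We have $\varphi(\epsilon\varpi)\neq0$. The ideal $\fp=\bigcap_n\varpi^n\cO_K$ meets $R$ in $0$ because $C$ has rank one, and it is zero if $vC$ is cofinal in $vK$. We conclude that $\Th(K,v)\subseteq\Th(C,v)$.
\end{proof}

\end{document}
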